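\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Short proofs for regular hypergraphs of high girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ellis and Linial that some $r$-uniform, $d$-regular hypergraph of girth at least $g$ has fewer than $4((d-1)(r-1))^{g+1}$ vertices. The proof is a single exchange of two edges in the incidence graph, and it gives a smaller bound. We also give a short first moment proof of their second theorem, that a random Cayley hypergraph on $S_n$ has girth $\Omega(n^{1/3})$ with high probability. This proof yields $\Omega(n^{1/2})$, and does the same for random Cayley graphs on $S_n$.
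\end{abstract}

\section{Introduction}
How large can the girth of a $d$-regular graph on at most $n$ vertices be, for fixed $d \geq 3$? Counting the vertices in a ball gives the Moore bound, $(2+o(1))\log_{d-1}n$. Erd\H{o}s and Sachs \cite{es} showed by an extremal argument that $(1-o(1))\log_{d-1}n$ is attainable. For certain degrees, Ramanujan graphs \cite{lps} raise the constant from $1$ to $4/3$.

This paper concerns the same problem for hypergraphs. A hypergraph is {\em $r$-uniform} if every edge has $r$ vertices, and {\em $d$-regular} if every vertex lies in $d$ edges. Following Berge, a {\em cycle of length} $l \geq 2$ consists of distinct vertices $v_1,\ldots,v_l$ and distinct edges $e_1,\ldots,e_l$ with $v_i,v_{i+1} \in e_i$ for each $i$, where $v_{l+1}=v_1$. The {\em girth} is the least length of a cycle. A hypergraph with no cycle of length 2 is {\em linear}. We write $n_r(g,d)$ for the least order of an $r$-uniform, $d$-regular hypergraph of girth at least $g$, and $g_{r,d}(n)$ for the largest girth of an $r$-uniform, $d$-regular hypergraph of order at most $n$. Throughout, $d \geq 2$ and $r \geq 3$ are integers, $\log$ is to base 2, and
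$$q = (d-1)(r-1), \qquad M_t = 1+d(r-1)(1+q+\cdots+q^{t-1}).$$

Constructions of regular hypergraphs of high girth go back to Gallager \cite[Appendix C]{gallager}, in the language of parity-check matrices, and to Sauer \cite{sauer}. See Erskine and Tuite \cite{et} for more recent work on small examples. The main theorem of Ellis and Linial \cite[Theorem 5]{el} states that for all $g \geq 3$,
\begin{equation}\label{eq:el}
n_r(g,d) \leq (r-1)M_g < 4q^{g+1}.
\end{equation}
Together with the Moore bound, this determines $g_{r,d}(n)$ to within a factor of $2+o(1)$. Their proof has three stages. An induction using random 2-lifts shows that $n_r(g,d)$ is finite. Next, a smallest example is shown not to contain $r$ pairwise distant vertices, by deleting such vertices and inserting $d(r-1)$ new edges. Finally, this example is covered by $r-1$ balls.

In section 2, we replace all three stages by one exchange of two edges. The device is not new. It is a form of the Erd\H{o}s--Sachs method, and our extremal choice and exchange are those used by Alon, Ganguly and Srivastava \cite[Lemma 2.1]{ags} to glue two trees along their leaves. The saving comes from applying it to the incidence graph, with parallel edges allowed. Only two incidences then move, whatever $r$ and $d$ are. No initial example of high girth is needed. Moreover, the degrees are correct from the start, so there is no greedy construction to complete or repair, as there is in \cite{gallager}.

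In section 3, we turn to the second theorem of Ellis and Linial \cite[Theorem 8]{el}: with high probability, their random Cayley hypergraph on $S_n$ is linear and $d$-regular, with girth at least
\begin{equation}\label{eq:el2}
c_0\left(\frac{n}{r\log q}\right)^{1/3},
\end{equation}
where $c_0>0$ is absolute. Their proof adapts that of Eberhard \cite{eberhard} for random Cayley graphs. Eberhard had found a gap in the proof of an $\Omega(\sqrt{n\log n})$ bound by Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag \cite{ghssv}. (The gap also affected the journal version of \cite{el}; we refer throughout to the corrected version of 2017.) We deduce the theorem from one probability estimate and one count, and obtain the exponent $1/2$. As far as we know, $1/3$ was the best exponent previously proved, for graphs as well as hypergraphs.

None of our proofs relies on a result from the literature.

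\section{The lower bound}
In this section, we prove (\ref{eq:el}) in a stronger form, in which the number of vertices may be prescribed.

\begin{theorem}\label{thm:main}
Let $g \geq 3$, and let $n > M_{g-1}$ be an integer with $r \mid dn$. Then some $r$-uniform, $d$-regular hypergraph on exactly $n$ vertices has girth at least $g$.
\end{theorem}

\begin{proof}
Fix disjoint sets $V$ and $E$ of sizes $n$ and $dn/r$. Consider the bipartite multigraphs between $V$ and $E$ in which all degrees are $d$ on $V$ and $r$ on $E$. These exist, since we may match the $dn$ half-edges on one side arbitrarily with the $dn$ on the other. Each contains a cycle, where two parallel edges count as a cycle of length 2. Choose such a multigraph $G$ with the largest possible girth, say $2l$, and subject to this, with the fewest cycles of length $2l$.

It suffices to show that $l \geq g$. For then $G$ has no cycles of length 2 or 4, so the neighbourhoods of the members of $E$ are distinct $r$-subsets of $V$. They form a $d$-regular hypergraph, and a cycle of length $m$ in this hypergraph gives a cycle of length $2m$ in $G$.

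Suppose that $l \leq g-1$. Let $ue$ be an edge of a shortest cycle, with $u \in V$. At most $d(r-1)q^{i-1}$ paths of length $2i$ start at $u$, for each $i \geq 1$, so at most $M_l < n$ members of $V$ are within distance $2l$ of $u$. Pick $v \in V$ at distance at least $2l+2$ from $u$ (possibly in another component), and pick any edge $vf$. Put
$$G_0 = G - ue - vf, \qquad G' = G_0 + uf + ve.$$
Then $G'$ has the same degrees as $G$. Moreover, in $G_0$,
\begin{itemize}
\item[(a)] every path from $\{u,e\}$ to $\{v,f\}$ has length at least $2l$, by the choice of $v$;
\item[(b)] every path from $u$ to $e$, or from $v$ to $f$, has length at least $2l-1$, since $G$ has girth $2l$.
\end{itemize}
By (a), a cycle of $G'$ through exactly one new edge has length at least $2l+1$. A cycle through both consists of these two edges and two paths in $G_0$, each joining two of $u,e,v,f$. By (a) and (b), its length is at least $2+2(2l-1) > 2l$.

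So every cycle of $G'$ of length at most $2l$ lies in $G_0$. Since we deleted an edge of a shortest cycle, $G'$ has fewer cycles of length $2l$ than $G$, and no shorter ones. This contradicts the choice of $G$.
\end{proof}

\begin{corollary}\label{cor:main}
For all $g \geq 3$, we have
$$n_r(g,d) \leq M_{g-1}+r < 5q^{g-1},$$
and (\ref{eq:el}) holds. Hence, for all $n \geq 5q^2$,
$$g_{r,d}(n) > \frac{\log n-\log 5}{\log(d-1)+\log(r-1)}.$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the least multiple of $r$ exceeding $M_{g-1}$. As $d(r-1) \leq 2q \leq 4(q-1)$, we have $M_t \leq 4q^t-3$ for all $t$. Since $r-1 \leq q$, it follows that $M_{g-1}+r < 5q^{g-1}$, and that
$$M_{g-1}+r \leq M_g \leq (r-1)M_g < 4q^{g+1}.$$
For the last assertion, take $g = \lfloor \log_q(n/5)\rfloor+1$.
\end{proof}

\section{Random Cayley hypergraphs}
In this section, we prove (\ref{eq:el2}) with a square root in place of the cube root.

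We first recall the model of \cite{el}. Suppose that $r \mid n$. Let $\tau_1,\ldots,\tau_d$ be independent, each uniformly distributed on the permutations of $[n]$ all of whose cycles have length $r$. Let $H$ be the hypergraph on $S_n$ whose edges are the left cosets of the subgroups $\langle\tau_1\rangle,\ldots,\langle\tau_d\rangle$. Clearly, $H$ is $r$-uniform. By a {\em word of length} $l$, we mean an expression
$$W = \tau_{j_l}^{a_l}\cdots\tau_{j_2}^{a_2}\tau_{j_1}^{a_1}$$
in which $l \geq 2$, each $a_i$ lies in $[r-1]$, and $j_i \neq j_{i+1}$ for all $i<l$.

\begin{theorem}\label{thm:cayley}
Let
$$L = \frac12\left(\frac{n}{r\log q}\right)^{1/2},$$
and suppose that $L \geq 2$. Then with probability at least $1-8q^{-L}$, the hypergraph $H$ is linear and $d$-regular, and has girth greater than $L$.
\end{theorem}

\begin{remark}
Like \cite{eberhard,el,ghssv}, we follow points through a word and reveal the permutations only as needed, a technique which goes back at least to Broder and Shamir \cite{bs}. The proofs in \cite{eberhard,el} must control collisions between different walks, and this restricts them to about $n/l^2$ walks (for fixed $r$). We estimate only the chance that a walk meets itself, and so we can use about $n/l$ walks. The new step which permits this is the count in Claim \ref{claim:many}. It is similar in spirit to the coding lemma of Paturi, Pudl\'ak and Zane \cite{ppz}.
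\end{remark}

\begin{proof}
It suffices to show that, with the stated probability, no word of length at most $L$ equals the identity. Indeed, the words of length 2 then show that the subgroups $\langle\tau_j\rangle$ meet pairwise trivially, so $H$ is linear and $d$-regular. Further, a cycle with vertices $v_1,\ldots,v_l$ has $v_{i+1}^{-1}v_i = \tau_{j_i}^{a_i}$ for some $j_i \in [d]$ and $a_i \in [r-1]$. Here $j_i \neq j_{i+1}$, because distinct cosets of one subgroup are disjoint. Multiplying gives a word of length $l$ equal to the identity, so $l>L$.

Fix a word $W$ of length $l \leq L$, and put $k = \lfloor n/(2lr)\rfloor$. A {\em block of colour $j$} is an $r$-cycle of $\tau_j$; blocks of different colours are regarded as distinct. The {\em walk} of a point $x \in [n]$ is defined by
$$x^0 = x, \qquad x^i = \tau_{j_i}^{a_i}(x^{i-1}) \quad (1 \leq i \leq l).$$
Its $i$th step {\em uses} the block $B_i$ of colour $j_i$ which contains $x^{i-1}$ and $x^i$. This step is {\em returning} if $x^i \in B_1 \cup \cdots \cup B_{i-1}$.

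Given a sequence $(x_1,\ldots,x_k) \in [n]^k$, perform the walks of $x_1,\ldots,x_k$ one after another. A step is {\em new} if its block has not been used before, by this walk or an earlier one. Call the sequence {\em lucky} if each of the $k$ walks has a step which is both new and returning.

\begin{claim}\label{claim:rare}
Each fixed sequence is lucky with probability at most $(l^2r/n)^k$.
\end{claim}
\begin{proof}[Proof of claim:]
Reveal each block when it is first used. Condition on everything revealed before the $i$th step of one of the walks; this determines whether the step is new. If it is, then by symmetry its endpoint is uniform among the points, other than the current one, which lie in no revealed block of colour $j_i$. There are at least $n-klr \geq n/2$ such points, and at most $(i-1)r$ of them make the step returning. Summing over $i$, we see that, given the earlier walks, each walk has a new returning step with probability at most
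$$\sum_{i=1}^{l}\frac{2(i-1)r}{n} \leq \frac{l^2r}{n}.$$
Multiplying over the $k$ walks proves the claim.
\end{proof}

\begin{claim}\label{claim:many}
If $W = \mathrm{Id}$, then at least $(n/2)^k$ sequences are lucky.
\end{claim}
\begin{proof}[Proof of claim:]
The walk of every point $x$ has a returning step, since $x^l = x^0 \in B_1$. Let step $t \geq 2$ be the first, and put $K(x) = B_t$. The walk has not used this block before. Indeed, $B_t$ differs in colour from $B_{t-1}$, and it contains $x^{t-1}$, which lies in none of $B_1,\ldots,B_{t-2}$ by the choice of $t$.

For each $i$, the map $x \mapsto x^i$ is a permutation of $[n]$, so any given block is used by the walks of at most $lr$ points. Now choose the sequence {\em backwards}. For $s = k,k-1,\ldots,1$, let $x_s$ be any point whose walk uses none of $K(x_{s+1}),\ldots,K(x_k)$. There are at least $n-klr \geq n/2$ choices each time. In every resulting sequence, the first returning step of each walk is new, so the sequence is lucky.
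\end{proof}

Markov's inequality, applied to the number of lucky sequences, now gives
\begin{equation}\label{eq:word}
\Pr[W = \mathrm{Id}] \leq \frac{n^k(l^2r/n)^k}{(n/2)^k} = \left(\frac{2l^2r}{n}\right)^{k}.
\end{equation}
Since $l \leq L$ and $n = 4L^2r\log q$, we have $2l^2r/n \leq 1/2$ and $k \geq 2L\log q-1$. So (\ref{eq:word}) is at most $2q^{-2L}$. There are $d(r-1)q^{l-1} \leq 2q^l$ words of length $l$, and hence at most $4q^L$ of length at most $L$. A union bound completes the proof.
\end{proof}

For fixed $r$ and $d$, we have $L \to \infty$ as $n \to \infty$, so Theorem \ref{thm:cayley} gives (\ref{eq:el2}) with $c_0 = 1/2$.

\begin{remark}
The same holds if $r$ varies arbitrarily with $n$. We still have $q^{-L} \to 0$, because $(n/r)\log(r-1) \to \infty$. When $L<2$, the bound (\ref{eq:el2}) is less than 3, so we need only exclude the words of length 2, of which there are at most $d^2n^2$. For $a \in [r-1]$, the permutation $\tau_j^a$ is uniform on its conjugacy class. It has at most $n/2$ cycles, so its centraliser has order at most $n^{n/2}$. Each word of length 2 therefore equals the identity with probability at most $n^{n/2}/n!$, which suffices.
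\end{remark}

The argument also improves the bound of \cite{eberhard} for graphs.

\begin{theorem}\label{thm:graph}
Let $\pi_1,\ldots,\pi_d$ be independent, uniformly random elements of $S_n$, and let $L = \frac13(n/\log(2d-1))^{1/2}$. With probability at least $1-4(2d-1)^{-L}$, no non-empty reduced word of length at most $L$ in the letters $\pi_j^{\pm1}$ equals the identity. In that case, the corresponding Cayley graph has girth greater than $L$.
\end{theorem}

\begin{proof}
Fix a reduced word $W$ with $l$ letters, where $1 \leq l \leq L$, and put $k = \lfloor n/(2l)\rfloor$. Walks now take one step per letter. The blocks of colour $j$ are the arcs $y \to \pi_j(y)$, and a step uses the arc that it traverses, forwards or backwards. Step $i$ is returning if $x^i \in \{x^0,\ldots,x^{i-1}\}$. New steps and lucky sequences are defined as before.

The endpoint of a new step is uniform among at least $n-kl \geq n/2$ points. As $\sum_{i=1}^l 2i/n \leq 2l^2/n$, Claim \ref{claim:rare} holds with the bound $(2l^2/n)^k$. Before its first returning step, a walk is a path, so this step could repeat an arc of the walk only by reversing the previous step. This is impossible, since $W$ is reduced. Also, each arc is used by at most $l$ walks. So the backwards choice proves Claim \ref{claim:many} as before, and
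$$\Pr[W = \mathrm{Id}] \leq (4l^2/n)^k \leq 2^{-k} \leq 2(2d-1)^{-2L}.$$
There are at most $2(2d-1)^L$ words to consider, and the theorem follows.
\end{proof}

\section{Conclusion and open problems}
Corollary \ref{cor:main} saves a factor of order $q^2$ over the bound $4q^{g+1}$, but for fixed $r$ and $d$ it still gives only $g_{r,d}(n) \geq (1-o(1))\log_q n$. The exchange needs a vertex outside a ball whose radius is the girth, so a better leading constant seems to call for a different idea.

Theorems \ref{thm:cayley} and \ref{thm:graph} fall short, by a factor of order $\sqrt{\log n}$, of the bounds first announced in \cite{el} and \cite{ghssv}. Both papers conjecture that the truth is of order $n\log n$. Our method stops at $\sqrt n$ because a much longer walk is likely to meet itself, whether or not it ends where it began.

\begin{question}
For fixed $r$ and $d$, is there an $\epsilon>0$ such that the random hypergraph of Theorem \ref{thm:cayley} has girth at least $n^{1/2+\epsilon}$ with high probability?
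\end{question}

\end{document}
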